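\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gn}{\mathfrak{g}^{\natural}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vac}{|0\rangle}
\newcommand{\vir}{\omega^{\mathrm{Vir}}}

\title[Minimal $\mathcal{W}$-algebras and two null vectors]
{Minimal $\mathcal{W}$-algebras of the Deligne exceptional series
and two null vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Kawasetsu's theorem on the simple minimal
$\cW$-algebras which are order two simple current extensions of an affine
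vertex operator algebra tensored with a Virasoro minimal model.
The seven branching rules are deduced together from two null vectors of the
$\cW$-algebra, without constructing the extensions.
The classification, $C_2$-cofiniteness and $\Z_2$-rationality are proved as well.
\end{abstract}

\maketitle

\section{Introduction}

The Lie algebras of the {\it Deligne exceptional series} \cite{D}
\[
A_1\subset A_2\subset G_2\subset D_4\subset F_4\subset E_6\subset E_7\subset E_8
\]
share many properties that depend only on the dual Coxeter number $h^\vee$.
Kawasetsu \cite{Kaw} found one of them in the minimal $\cW$-algebras of level
$-h^\vee/6$. For $D_4,E_6,E_7,E_8$ this level is not admissible, and yet the
$\cW$-algebras are $C_2$-cofinite and rational.
This paper gives a direct proof of his theorem.

Let $\g$ be a finite dimensional simple Lie algebra, not of type $A$, with
highest root $\theta$. Let $f_\theta$ be a lowest root vector, and $\gn$ the
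centralizer of the $sl_2$-subalgebra attached to $\theta$.
For $k\neq-h^\vee$, the simple $\cW$-algebra $W=\cW_k(\g,f_\theta)$ is a purely
even, $\frac12\Z_+$-graded vertex operator algebra (VOA), with conformal vector
$\omega$. Its weight one space generates an affine vertex algebra $V$ for $\gn$.
As in \cite{Kaw}, we consider the levels at which the Sugawara vector
$\omega^\natural$ of $V$ is defined. Then $\vir=\omega-\omega^\natural$ generates a
Virasoro VOA $U$ commuting with $V$. The theorem concerns two conditions.
\begin{enumerate}
\item Both $V$ and $U$ are simple, rational and $C_2$-cofinite.
\item There are non-identity simple currents $N$ of $V$ and $M$ of $U$ such that
$W\cong V\otimes U\oplus N\otimes M$ as a $V\otimes U$-module.
\end{enumerate}

\begin{thm}[{\cite[Theorem 1.1]{Kaw}}]\label{thm:main}
Conditions {\rm(1)} and {\rm(2)} hold if and only if either $(\g,k)=(C_2,1/2)$, or
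$\g$ is one of $G_2,D_4,F_4,E_6,E_7,E_8$ and $k=-h^\vee/6$.
In these cases $W$ is isomorphic, as a VOA, to the simple current extension
\[
V\otimes L(c,0)\oplus N\otimes L(c,h)
\]
with the following data.
\[
\begin{array}{c|c|c|c|c|c}
\g&k&V&N&c&h\\ \hline
C_2&1/2&V_1(A_1)&V_1(A_1;\varpi_1)&-25/7&5/4\\
G_2&-2/3&V_3(A_1)&V_3(A_1;3\varpi_1)&-3/5&3/4\\
D_4&-1&V_1(A_1)^{\otimes3}&V_1(A_1;\varpi_1)^{\otimes3}&-3/5&3/4\\
F_4&-3/2&V_1(C_3)&V_1(C_3;\varpi_3)&-3/5&3/4\\
E_6&-2&V_1(A_5)&V_1(A_5;\varpi_3)&-3/5&3/4\\
E_7&-3&V_1(D_6)&V_1(D_6;\varpi_6)&-3/5&3/4\\
E_8&-5&V_1(E_7)&V_1(E_7;\varpi_7)&-3/5&3/4
\end{array}
\]
Moreover, $W$ is $C_2$-cofinite and $\Z_2$-rational for
$\Z_2=\{\mathrm{id},\iota\}$, where $\iota$ acts by $1$ on the first summand and
by $-1$ on the second.
\end{thm}

By $\Z_2$-rationality we mean that, for $g=\mathrm{id}$ and $g=\iota$, every
$g$-twisted module is a direct sum of irreducible ones, and these fall into
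finitely many isomorphism classes. The module $N$ for $G_2$ is printed as
$V_3(A_1;\alpha/2)$ in \cite{Kaw}; the simple current meant there has highest
weight $3\varpi_1=3\alpha/2$.

The proof in \cite{Kaw} first builds the extension from abelian intertwining
algebras. It then matches the operator product expansions (OPEs) of the weight
$3/2$ fields by computing in each root system. The 2015 version carries this out
for $D_4$ and $E_8$, and postpones $C_2$.
Arakawa, Creutzig, Kawasetsu and Linshaw later proved a uniqueness theorem for
minimal $\cW$-algebras \cite[Theorem 3.2]{ACKL}, which can replace the matching.
This is the shortest route that we know in the literature; it is used in
\cite{CFKLN} for $so_n$ at level $-1$, a family containing our $D_4$ case.
On this route one must still show that the extension is a vertex algebra
(see \cite{CKL}) and that it is strongly generated by $\omega$ and fields of
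weights $1$ and $3/2$. A computer-assisted treatment of $C_2$ is given in
\cite{ACKL}, and $C_2$-cofiniteness is obtained from associated varieties in
\cite{AM}.

We work inside $W$, so neither an existence theorem nor a comparison of OPEs is
needed. A monomial of weight $5/2$ or $7/2$ contains only one generator of weight
$3/2$. Together with the simplicity of $W$, this forces an affine null vector and
a level two Virasoro null vector on those generators to vanish.
Now suppose that $W$ needed a further generator as a $V\otimes U$-module.
The first one would have integral weight. The affine relation shows that it is
$\gn$-invariant, and the Virasoro relation then shows that its weight is $7/3$ or
$11/3$. Hence there is none, and the branching rule follows.

The closest precedent is the work of Adamovi\'c, Kac, M\"oseneder Frajria, Papi
and Per\v{s}e \cite{AKMPP2} on conformal levels, where $\vir=0$. They prove
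irreducibility of the integral and half-integral parts of $W$ by excluding new
primary vectors from products of weight $3/2$ fields, using tensor product
decompositions for $\gn$. We adopt that strategy, with the two null vectors in
place of the decompositions. The extraction of selection rules from these null
vectors goes back to Belavin, Polyakov and Zamolodchikov \cite{BPZ} and to Gepner
and Witten \cite{GW}.

Section \ref{sec:w} derives the theorem from one main lemma, which is proved in
Section \ref{sec:key}. Section \ref{sec:rem} contains two remarks.
Appendix A gives the passage from the branching rule to $C_2$-cofiniteness and
$\Z_2$-rationality. Appendix B states the classical facts (B1)--(B4) on affine and
Virasoro VOAs that we quote. No result of \cite{Kaw} or \cite{ACKL} is used.

\subsection*{Notations.}
The ground field is $\C$, and $\Z_+=\{0,1,2,\ldots\}$.
We write $Y(x,z)=\sum_jx(j)z^{-j-1}$, and $W_n$ for the space of conformal weight $n$.
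For a simple Lie algebra $\mathfrak a$, the irreducible affine module of level
$\ell$ and highest weight $\lambda$ is $V_\ell(\mathfrak a;\lambda)$, and
$V_\ell(\mathfrak a)=V_\ell(\mathfrak a;0)$. Levels refer to the form for which
the long roots of $\mathfrak a$ have norm $2$. Fundamental weights $\varpi_j$ are
numbered as in Bourbaki. We call $\varpi_j$ {\it special} if $\alpha_j$ has
coefficient $1$ in the highest root. The irreducible Virasoro module of central
charge $c$ and lowest weight $h$ is $L(c,h)$.

\section{Minimal $\cW$-algebras and their branching rules}\label{sec:w}

\subsection{Preliminaries}

Let $\g=\bigoplus_j\g_j$ be the grading by $\mathrm{ad}(\theta/2)$, and $e$ a
suitably normalized highest root vector. Write $\gn=\bigoplus_i\gn_i$ as a sum of
simple ideals. The $\gn$-module $\g_{-1/2}$ is irreducible. It is self-dual, since
the invariant form $(e|[u,u'])$ on it is non-degenerate.
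Let $\mu=(\mu_i)_i$ be its highest weight.

We use the following part of the Kac--Wakimoto description of
$\cW^k(\g,f_\theta)$ \cite[Theorem 5.1]{KW}, stated for the quotient $W$.
\begin{itemize}
\item[(W1)] $W$ is strongly generated by $\omega$ and by primary vectors
$J^{\{a\}}$ of weight $1$ and $G^{\{u\}}$ of weight $3/2$, linear in $a\in\gn$ and
$u\in\g_{-1/2}$. Its central charge is
$c_\cW=k\dim\g/(k+h^\vee)-6k+h^\vee-4$.
\item[(W2)] The operators $a(m)=J^{\{a\}}(m)$ represent the affinization of $\gn$,
with level $k_i$ on $\gn_i$. For $m\geq0$ one has
$a(m)G^{\{u\}}=\delta_{m,0}G^{\{[a,u]\}}$.
\item[(W3)] $G^{\{u\}}(0)G^{\{u'\}}+2(k+h^\vee)(e|[u,u'])\,\omega\in V$.
\end{itemize}
The weights $\mu_i$ and levels $k_i$ are as follows (\cite{KW}; see also
\cite[\S2]{AKMPP1}, where the levels refer to the form of $\g$).
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
\g&h^\vee&\gn&(\mu_i)&(k_i)\\ \hline
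C_l\ (l\geq2)&l+1&C_{l-1}&\varpi_1&k+\frac12\\
B_3&5&A_1\oplus A_1&\varpi_1,\ 2\varpi_1&k+\frac32,\ 2k+4\\
D_4&6&A_1^{\oplus3}&\varpi_1\text{ each}&k+2\text{ each}\\
so_n\ (n\geq9)&n-2&A_1\oplus so_{n-4}&\varpi_1,\ \varpi_1&k+\frac n2-2,\ k+2\\
G_2&4&A_1&3\varpi_1&3k+5\\
F_4&9&C_3&\varpi_3&k+\frac52\\
E_6&12&A_5&\varpi_3&k+3\\
E_7&18&D_6&\varpi_6&k+4\\
E_8&30&E_7&\varpi_7&k+6
\end{array}
\end{equation}

By (W1), $W_0=\C\vac$, $W_{1/2}=0$, the $J^{\{a\}}$ span $W_1$, and the $G^{\{u\}}$
span $P:=W_{3/2}$. Thus $P$ is zero or isomorphic to $\g_{-1/2}$.
Let $W^0$ and $W^1$ be the sums of the $W_n$ over $n\in\Z$ and over
$n\in\frac12+\Z$, respectively.

Put $L_m=\omega(m+1)$. Let $\fL$ be the Lie algebra spanned by the $a(m)$, the
$L_m$ and the identity, and let $\fL_\pm$ be the span of the $a(m)$ and $L_m$ with
$\pm m>0$. A vector is {\it singular} if $\fL_+$ kills it. The space of
{\it descendants} is
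\[
D=\fL_-W.
\]
Both the singular vectors and the descendants form graded $\gn$-modules.
The vectors of $P$ are singular. For singular $x\in W_n$, the commutator formula gives
\begin{equation}\label{eq:comm}
\begin{aligned}
{}[a(m),x(j)]&=(a(0)x)(j+m),\\
[L_m,x(j)]&=\bigl((m+1)(n-1)-j\bigr)\,x(j+m).
\end{aligned}
\end{equation}
Let each of $X_1,\ldots,X_s$ be some $a(-m)$ or $L_{-m}$ with $m>0$, and let
$x\in P$, $y\in W$. Moving the $X_r$ to the left by \eqref{eq:comm}, we find
$x'\in P$ and $j'\in\Z$ with
\begin{equation}\label{eq:move}
x(j)X_1\cdots X_s\,y\equiv x'(j')\,y\pmod D.
\end{equation}
Note also that $x(j)\vac\in L_{-1}W\subset D$ unless $j=-1$.

Put $T_m=\vir(m+1)$. These operators commute with all $a(r)$, and satisfy the
Virasoro relations with central charge $c=c_\cW-c^\natural$, where $c^\natural$ is
the Sugawara central charge \cite[\S3.11]{LL}. The Sugawara operator $L_m-T_m$ is
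a sum of normally ordered products $a(r)b(m-r)$. Reading off the signs of the
modes in these products, we get three facts.
\begin{itemize}
\item[(T1)] A vector killed by all $a(m)$ and $T_m$ with $m>0$ is singular.
\item[(T2)] $T_{-m}W\subset D$ for $m>0$.
\item[(T3)] On $P$ and on $W/D$, the operator $L_0-T_0$ acts as
$\Omega=\sum_i\Omega_i/(2k_i+2h_i^\vee)$.
\end{itemize}
Here $\Omega_i$ and $h_i^\vee$ are the Casimir element and the dual Coxeter number
of $\gn_i$.

\subsection{The list of pairs}

Consider the condition
\begin{equation}\label{eq:star}
\text{each $\mu_i$ is $k_i$ times a special fundamental weight of $\gn_i$.}
\end{equation}

\begin{prop}\label{prop:list}
Conditions {\rm(1)} and {\rm(2)} imply \eqref{eq:star}, and \eqref{eq:star} holds
exactly for the seven pairs of Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Assume (1) and (2). By (1) and (B1), $V=\bigotimes_iV_{k_i}(\gn_i)$ with
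$k_i\in\Z_+$. By (2), $W$ has length two over $V\otimes U$. If $P$ were zero, (W1)
would give $W=V\otimes U$, of length one. So $W^0$ and $W^1$ are both non-zero,
whence $W^0=V\otimes U$ and $W^1\cong N\otimes M$. The lowest weight space of
$W^1$ is $P\cong\g_{-1/2}$, so $N=\bigotimes_iV_{k_i}(\gn_i;\mu_i)$.
Each factor is a simple current by (B4), and $k_i>0$ because $\mu_i\neq0$.
No $\gn_i$ has type $E_8$, so (B2) gives \eqref{eq:star}.

Now read \eqref{eq:star} in the table \eqref{eq:table}. The weight $\varpi_1$ of
$C_{l-1}$ is special only for $l=2$, and then $k=1/2$. For $B_3$ the equations
$k+\frac32=1$ and $2k+4=2$ are incompatible. So are $k+\frac n2-2=1$ and $k+2=1$
for $so_n$ with $n\geq9$. In the other six rows the fundamental weights are
special, and the unique solution is $k=-h^\vee/6$.
\end{proof}

\subsection{The branching rule}

From now on, $(\g,k)$ is one of the seven pairs. Let $\Delta$ be the eigenvalue of
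$\Omega$ on $\g_{-1/2}$, and $\rho_i$ the Weyl vector of $\gn_i$. Then (W1) and the
formulas
\[
c^\natural=\sum_i\frac{k_i\dim\gn_i}{k_i+h_i^\vee},\qquad
\Delta=\sum_i\frac{(\mu_i|\mu_i+2\rho_i)}{2(k_i+h_i^\vee)}
\]
give
\[
\begin{array}{c|ccccccc}
\g&C_2&G_2&D_4&F_4&E_6&E_7&E_8\\ \hline
c_\cW&-18/7&6/5&12/5&18/5&22/5&27/5&32/5\\
c^\natural&1&9/5&3&21/5&5&6&7\\
\Delta&1/4&3/4&3/4&3/4&3/4&3/4&3/4
\end{array}
\]
By (T3), $T_0$ acts on $P$ by $h=\frac32-\Delta$. Hence
\begin{equation}\label{eq:ch}
(c,h)=(-\tfrac{25}7,\tfrac54)\ \text{ for }C_2,\qquad
(c,h)=(-\tfrac35,\tfrac34)\ \text{ otherwise}.
\end{equation}

We have $P\neq0$. Otherwise (W3) would give $\omega\in V$, so $\vir\in V$. But
$T_2$ kills $V$, whereas $T_2\vir=\frac c2\vac\neq0$.

\begin{prop}\label{prop:branch}
We have $V=\bigotimes_iV_{k_i}(\gn_i)$, $U=L(c,0)$ and
\[
W^0=V\otimes U,\qquad
W^1\cong\Bigl(\bigotimes_iV_{k_i}(\gn_i;\mu_i)\Bigr)\otimes L(c,h).
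\]
\end{prop}

Three lemmas lead to this proposition. The first expresses the familiar fact that
singular vectors are orthogonal to descendants for the invariant form of
\cite{Li1}. As our weights are half-integral, we prove it directly.

\begin{lem}\label{lem:sing}
If $W_n\subset D$, then $W_n$ contains no non-zero singular vector.
\end{lem}

\begin{proof}
We have $n>0$, since $\vac\notin D$. Let $\varepsilon:W\to W_0$ be the projection.
It kills $D$, and $\varepsilon L_1=0$ because $L_1W_1=0$. For every singular
$x\in W_n$, \eqref{eq:comm} therefore gives
\begin{equation}\label{eq:rec}
(2n-2-j)\,\varepsilon\,x(j+1)=-\varepsilon\,x(j)L_1 .
\end{equation}
For $j<0$ the operator $x(j)$ raises weights, so $\varepsilon\,x(j)=0$.
By \eqref{eq:rec} the same holds for all $j\leq2n-2$.

If $X$ is $a(-m)$ or $L_{-m}$ with $m>0$, then $[X,x(2n-1)]=x'(2n-1-m)$ for some
singular $x'\in W_n$, so $\varepsilon\,x(2n-1)X=0$. Thus $\varepsilon\,x(2n-1)$
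kills $D$, and in particular $W_n$. It kills the other weight spaces because
$x(2n-1)$ lowers weights by $n$. Now \eqref{eq:rec} gives $\varepsilon\,x(j)=0$
for all $j$.

By skew-symmetry, $\varepsilon(y(j)x)=0$ for all $y\in W$ and $j\in\Z$. These
vectors $y(j)x$ span the ideal generated by $x$ \cite[\S4.5]{LL}. That ideal is
thus proper, and $x=0$ because $W$ is simple.
\end{proof}

Let $v\in P$ be a highest weight vector for $\gn$. Let $\theta_i$ be the highest
root of $\gn_i$, with standard $sl_2$-triple $(e_i,\theta_i^\vee,f_i)$.
Put $t=(4h+2)/3$.

\begin{lem}\label{lem:null}
For all $i$ and all $x\in P$, the following relations hold in $W$:
\begin{align}
e_i(-1)v&=0,\label{eq:null1}\\
(T_{-1}^2-t\,T_{-2})x&=0.\label{eq:null2}
\end{align}
\end{lem}

\begin{proof}
By (W1), $W$ is spanned by monomials in the creation modes of the generators,
applied to $\vac$. A monomial of weight $5/2$ or $7/2$ has an odd number of
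$G$-factors, hence exactly one, as three would give weight at least $9/2$.
If this factor is not leftmost, the monomial lies in $D$ by definition. If it is
leftmost, the monomial lies in $D$ by \eqref{eq:move} with $y=\vac$.
So $W_{5/2}$ and $W_{7/2}$ lie in $D$. By Lemma \ref{lem:sing}, it remains to see
that the two vectors are singular.

For $w=e_i(-1)v$ we have $L_1w=e_i(0)v=0$. The $a(m)$ and $L_m$ with $m\geq2$ kill
$w$, since they send it to weight $1/2$ or to a negative weight. If $a$ is a
Cartan element or a root vector not proportional to $f_i$, then
$a(1)w=[a,e_i](0)v=0$, because $[a,e_i]$ is zero or a positive root vector.
Finally, $f_i(1)w=(k_i-\mu(\theta_i^\vee))v$. This vanishes by \eqref{eq:star},
since a special fundamental weight of $\gn_i$ takes the value $1$ on $\theta_i^\vee$.

The vector $w=(T_{-1}^2-tT_{-2})x$ is killed by the $a(m)$ with $m>0$. Since
$T_mx=0$ for $m>0$ and $T_0x=hx$, the Virasoro relations give
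\[
T_1w=(4h+2-3t)\,T_{-1}x,\qquad T_2w=\bigl(6h-t(4h+c/2)\bigr)x.
\]
Both vanish for the values \eqref{eq:ch}. As $T_1$ and $T_2$ generate all $T_m$
with $m>0$, the vector $w$ is singular by (T1).
\end{proof}

\begin{lem}\label{lem:key}
$W_n\subset D$ for every $n$ other than $0$ and $3/2$.
\end{lem}

Section \ref{sec:key} is devoted to this lemma.

\begin{proof}[Proof of Proposition \ref{prop:branch}]
By Lemma \ref{lem:key} and induction on the weight, $\vac$ generates $W^0$ and $P$
generates $W^1$ under $\fL_-$. A non-zero $\fL$-submodule of $W^0$ or $W^1$ is
graded, and its vectors of lowest weight are singular. By Lemmas \ref{lem:sing}
and \ref{lem:key} they lie in $W_0$ or $P$. These are irreducible $\gn$-modules,
so $W^0$ and $W^1$ are irreducible over $\fL$.

By the Sugawara formula, replacing the $L_m$ by the $T_m$ does not change the
submodules. So $W^0$ and $W^1$ are irreducible highest weight modules, generated
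by $\vac$ and $v$, over the direct sum of the affinizations of the $\gn_i$ and the
Virasoro algebra of the $T_m$. Such a module is the tensor product of the
irreducible highest weight modules of the summands. This gives all the assertions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:list}, only the seven pairs can satisfy (1) and (2).
For these pairs, Proposition \ref{prop:branch} gives the stated decomposition.
The VOAs $V$, $U$ and $V\otimes U$ are simple and regular by (B1), (B3) and (B4),
so (1) holds. The modules $N=\bigotimes_iV_{k_i}(\gn_i;\mu_i)$ and $M=L(c,h)$ are
non-identity simple currents by \eqref{eq:star} and (B2)--(B4), with $p=7$ for
$C_2$ and $p=5$ otherwise. So (2) holds.

By (B4), $W^1\cong N\otimes M$ is a simple current of $W^0$. Fusion with it
changes the Virasoro factor $L(c,h_s)$ of an irreducible $W^0$-module into
$L(c,h_{p-s})$. Since $p$ is odd, it fixes no irreducible module.
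Proposition \ref{prop:ext} now identifies $W$ as a VOA with the simple current
extension, and shows that it is $C_2$-cofinite and $\Z_2$-rational.
\end{proof}

\section{Proof of Lemma \ref{lem:key}}\label{sec:key}

Suppose the lemma is false, and let $n\notin\{0,3/2\}$ be the least weight with
\[
Q:=W_n/(D\cap W_n)\neq0 .
\]
This is a finite dimensional $\gn$-module.

\subsection{The weight $n$ is an integer}

By (W1), $Q$ is spanned by the classes of vectors $x(j)w$ with $x\in P$, $j<0$ and
$w$ of weight less than $n$. By the minimality of $n$, such a $w$ is a combination
of vectors $X_1\cdots X_s\,y$ as in \eqref{eq:move}, with $y=\vac$ or $y\in P$.
Apply \eqref{eq:move}. The terms with $y=\vac$ lie in $D$, because $n\neq3/2$.
Hence $Q$ is spanned by classes of vectors $x(j)y$ with $x,y\in P$ and $j\in\Z$.
In particular, $n$ is a positive integer.

For homogeneous $x,y\in W^1$, exactly one of the products $x(j)y$ has weight $n$.
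Denote its class in $Q$ by $x\circ y$. We have shown that the $\gn$-homomorphism
\begin{equation}\label{eq:onto}
P\otimes P\longrightarrow Q,\qquad x\otimes y\longmapsto x\circ y,
\end{equation}
is surjective.

\subsection{The affine null vector}

Let $v'\in P$ be a lowest weight vector. Its weight is $-\mu$, since $P$ is
self-dual. The vector $v'\otimes v$ generates $P\otimes P$: the raising operators
produce $P\otimes v$ from it, and the lowering operators then produce the rest.
So $q=v'\circ v$ generates $Q$, and has $\gn$-weight $0$.

Since $e_i(-1)W\subset D$, the formulas \eqref{eq:comm} and \eqref{eq:null1} give
\[
e_i(0)q=(e_i(0)v')\circ v=-v'\circ(e_i(-1)v)=0 .
\]
Let $\Pi_0$ be the set of simple roots of $\gn$ orthogonal to $\mu$. For
$\alpha\in\Pi_0$, a root vector of $-\alpha$ kills both $v$ and $v'$, hence also $q$.

By \eqref{eq:star}, $\Pi_0$ omits exactly one simple root of each $\gn_i$, and that
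root has coefficient $1$ in $\theta_i$. Hence every positive root of $\gn_i$ is
either a sum of elements of $\Pi_0$, or $\theta_i$ minus such a sum. This means
that the $\theta_i$ together with $-\Pi_0$ form a base of the root system of $\gn$.
For this base, $q$ is a highest weight vector of weight $0$. As $Q$ is finite
dimensional, $\gn$ acts trivially on it. By (T3),
\begin{equation}\label{eq:t0}
T_0\text{ acts on }Q\text{ by the scalar }n .
\end{equation}

\subsection{The Virasoro null vector}

For any $x\in W$, the commutator and iterate formulas read
\begin{gather*}
[T_{-1},x(j)]=(T_{-1}x)(j),\qquad
[T_0,x(j)]=(T_{-1}x)(j+1)+(T_0x)(j),\\
(T_{-2}x)(j)=\sum_{m\leq-2}T_m\,x(j-m-2)+\sum_{m\geq-1}x(j-m-2)\,T_m .
\end{gather*}
Take $x\in W^1$ homogeneous, apply these operators to $y\in P$, and pass to $Q$.
By (T2) and \eqref{eq:t0} we obtain, in the same order,
\begin{align}
(T_{-1}x)\circ y&=-x\circ(T_{-1}y),\label{eq:a}\\
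(T_{-1}x)\circ y&=(n-h)\,x\circ y-(T_0x)\circ y,\label{eq:b}\\
(T_{-2}x)\circ y&=x\circ(T_{-1}y)+h\,x\circ y.\label{eq:c}
\end{align}
Now let $x\in P$. Using \eqref{eq:b} for $T_{-1}x$ and then for $x$, we get
\[
(T_{-1}^2x)\circ y=(n-2h-1)(n-2h)\,x\circ y .
\]
From \eqref{eq:c}, \eqref{eq:a} and \eqref{eq:b}, we get
$(T_{-2}x)\circ y=(3h-n)\,x\circ y$. So \eqref{eq:null2} yields
\begin{align*}
0&=\Bigl((n-2h-1)(n-2h)-\frac{4h+2}3(3h-n)\Bigr)\,x\circ y\\
&=n\Bigl(n-\frac{8h+1}3\Bigr)\,x\circ y .
\end{align*}
By \eqref{eq:ch}, the number $(8h+1)/3$ is $11/3$ or $7/3$, while $n$ is a positive
integer. Hence $x\circ y=0$ for all $x,y\in P$. Since \eqref{eq:onto} is
surjective, $Q=0$. This contradiction proves Lemma \ref{lem:key}.\qed

\section{Remarks}\label{sec:rem}

\begin{rem}
The proof of Proposition \ref{prop:branch} uses none of the facts in Appendix B.
The integrability of $V$ and the simplicity of $U$ come out as consequences.
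Of the OPE of two weight $3/2$ generators, it uses only that $\omega$ occurs with
a non-zero coefficient, and only to show that $P\neq0$.
\end{rem}

\begin{rem}
The roots $0$ and $(8h+1)/3$ of the last equation are the weights of the two fields
on the right of the fusion rule
$\phi_{2,1}\times\phi_{2,1}=\phi_{1,1}+\phi_{3,1}$ of \cite{BPZ}.
In the $(3,p)$ minimal model, $\phi_{3,1}$ lies outside the Kac table.
Here it is excluded by its weight alone, so $U$ need not be known in advance to be
a minimal model.
\end{rem}

\section{Appendix A. Simple current extensions of order two}

The following is the usual argument for simple current extensions
(cf.\ \cite{La,Y}). We include it because $W^1$ has half-integral weights.
A VOA is {\it regular} if each weak module is a direct sum of irreducible ordinary
modules. We write $\boxtimes$ for the fusion product, and $A\cdot B$ for the span
of all $x(j)y$ with $x\in A$ and $y\in B$.

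\begin{prop}\label{prop:ext}
Suppose that $W^0$ is simple and regular, and that $W^1$ is a simple current with
$W^1\boxtimes E\not\cong E$ for every irreducible $W^0$-module $E$.
Then $W$ is $C_2$-cofinite and $\Z_2$-rational. Up to isomorphism, it is the only
simple $\Z_2$-graded VOA with even part $W^0$ whose odd part is the
$W^0$-module $W^1$.
\end{prop}

\begin{proof}
By skew-symmetry, such a VOA structure is determined by an intertwining operator
$W^1\times W^1\to W^0$. This operator is non-zero, as otherwise $W^1$ would be an
ideal. It is unique up to a scalar, which is absorbed by rescaling $W^1$.
This proves the last assertion. It also shows that $W^1\cdot W^1=W^0$, since $W^0$
is simple.

The commutative algebra $W/C_2(W)$ is generated by the classes of the finitely many
strong generators in (W1). Their squares have positive weight and lie in the image
of $W^0$, a graded subalgebra which is finite dimensional by (B4). So the
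generators are nilpotent, and $W/C_2(W)$ is finite dimensional.

Let $g\in\{\mathrm{id},\iota\}$, and let $X$ be a weak $g$-twisted $W$-module.
For homogeneous $x,y\in W$ and $w\in X$, weak associativity \cite[\S3]{DLM2} says that
\begin{equation}\label{eq:assoc}
(z_0+z_2)^rY(x,z_0+z_2)Y(y,z_2)w=(z_2+z_0)^rY(Y(x,z_0)y,z_2)w
\end{equation}
whenever $r\in\frac12\Z$ satisfies $z^rY(x,z)w\in X[[z]]$.
Over $W^0$ the module $X$ is untwisted, so it is a direct sum of irreducible
ordinary modules. Let $E$ be one of them, and put $E'=W^1\cdot E$.
By \eqref{eq:assoc},
\[
W^0\cdot E'=E',\qquad W^1\cdot E'=(W^1\cdot W^1)\cdot E=E .
\]
The action of $W^1$ is an intertwining operator $W^1\times E\to E'$ whose
coefficients span $E'$. As $E'$ is non-zero and completely reducible and $W^1$ is a
simple current, $E'\cong W^1\boxtimes E$.

Thus $E$ and $E'$ are non-isomorphic irreducible $W^0$-modules, and $W^1$ exchanges
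them. So $E\oplus E'$ is an irreducible $W$-submodule, graded if $X$ and $E$ are.
The module $X$ is a sum of such submodules, hence completely reducible.

Finally, suppose that $X=E\oplus E'$ is irreducible. The action of $W^1$ on $E$ is
unique up to rescaling $E'$. Its action on $E'=W^1\cdot E$ is then determined by
\eqref{eq:assoc}, whose right side involves only the action of $W^0$ when
$x,y\in W^1$. So $X$ is determined by $E$, for which there are finitely many
choices by (B4).
\end{proof}

\section{Appendix B. Facts on affine and Virasoro vertex operator algebras}

An irreducible module is a {\it simple current} if fusion with it permutes the
irreducible modules. Let $\mathfrak a$ be a finite dimensional simple Lie algebra,
and $\ell$ a non-critical level.

\begin{itemize}
\item[(B1)] If $V_\ell(\mathfrak a)$ is $C_2$-cofinite, then $\ell\in\Z_+$
\cite{DM}. If $\ell\in\Z_+$, then $V_\ell(\mathfrak a)$ is regular \cite{DLM1}.

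\item[(B2)] Let $\ell$ be a positive integer and $\mathfrak a\neq E_8$.
The non-identity simple currents of $V_\ell(\mathfrak a)$ are exactly the modules
$V_\ell(\mathfrak a;\ell\varpi_j)$ with $\varpi_j$ special
(\cite{F}; see also \cite[\S2.2]{Li3}).

\item[(B3)] Let $p>3$ be prime to $3$, and $c=1-2(p-3)^2/p$. Then $L(c,0)$ is
regular \cite{DLM1}. Its irreducible modules are the pairwise non-isomorphic
modules $L(c,h_s)$, where
\[
h_s=\frac{(3s-p)^2-(p-3)^2}{12p},\qquad 1\leq s\leq p-1,
\]
and $L(c,h_{p-1})\boxtimes L(c,h_s)=L(c,h_{p-s})$ \cite{Wa}.
The pair $(c,h_{p-1})$ is $(-3/5,3/4)$ for $p=5$, and $(-25/7,5/4)$ for $p=7$.

\item[(B4)] A regular VOA is rational and $C_2$-cofinite, and has finitely many
irreducible modules \cite{DLM2,Li2}. A tensor product of regular VOAs is regular
\cite{DLM1}. Its irreducible modules are the tensor products of irreducible
modules of the factors \cite[\S4.7]{FHL}, and its fusion rules are the products of
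those of the factors \cite[Theorem 2.10]{ADL}.
\end{itemize}

\end{document}
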